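\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\past}[1]{\lVert #1\rVert_{-}}
\newcommand{\fut}[1]{\lVert #1\rVert_{+}}

\begin{document}

\title[Mapping tori of positive automorphisms]
{A short proof of the quadratic isoperimetric inequality for mapping tori of positive free group automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Bridson and Groves that the mapping torus of a positive automorphism of a finitely generated free group has at most quadratic Dehn function.
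\end{abstract}

\maketitle

An automorphism $\phi$ of a finitely generated free group $F$ determines a group $F\rtimes_\phi\mathbb Z$, its \emph{mapping torus}. Our subject is the number of relations needed to show that a word of length $n$ is trivial in this group. The number is linear in $n$ when there is no subgroup $\mathbb Z^2$ \cite{BF,Br1}, and at most quadratic when $\phi$ comes from a surface homeomorphism \cite{E+}. Non-positive curvature cannot account for all the other cases, since Gersten \cite{Ge} found a mapping torus that is not a CAT(0) group.

One calls $\phi$ \emph{positive} if $F$ has a basis $\A$ such that $\phi(a)$ is a product of elements of $\A$ for every $a\in\A$. We shall give a new proof of the following result.

\begin{mainthm}[Bridson--Groves \cite{BG1}]
For every positive automorphism $\phi$ of a finitely generated free group $F$, the group $F\rtimes_\phi\mathbb Z$ satisfies a quadratic isoperimetric inequality.
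\end{mainthm}

Bridson and Groves deduce this from a linear bound on the length of each $t$-corridor in a least-area van Kampen diagram. Most of their effort goes into long blocks of letters fixed by $\phi$, which can grow for a time and later be cancelled. To control these they introduce nested pincers, teams and a bonus scheme. In \cite{BG2} they extend the method to all automorphisms. A second route starts from Macura's theorem on polynomially growing automorphisms \cite{Mac}. One shows that the mapping torus is hyperbolic relative to mapping tori of that kind \cite{GL,Gh,DL} and then applies a theorem of Farb \cite{Fa}. This route relies on train track theory and a combination theorem.

The proof below avoids estimating whole corridors. We isolate a class of \emph{stable} words, in which the pattern of cancellation never changes under iteration of $\phi$. Given a trivial word of length $n$, we prove two things.
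\begin{enumerate}
\item Its corridors can be cut into $O(n)$ stable pieces \emph{in total}.
\item Each stable piece has length $O(n)$.
\end{enumerate}
For (1) we use a count that $\phi$ cannot increase, and that a fixed power of $\phi$ decreases unless the word is stable. For (2), a block of fixed letters that is going to shrink is charged to the part of the boundary on the past side of the corridor, and any other block to the part on the future side. We do not recover the linear bound on individual corridors, and we treat only positive automorphisms.

Several ingredients are adapted from earlier work. Our pairings are the bracketings of \cite{BG2}. Lemmas \ref{bands}, \ref{condition}, \ref{turns}(2) and \ref{barrier} are counterparts of the bound on singularities, the conditioning, the Buffer Lemma and the Two Colour Lemma of \cite{BG1}, and the marked edges in Lemma \ref{future} resemble the preferred futures used there. Legal turns come from Bestvina and Handel \cite{BH}; we take them relative to a free factor, as is done for free products \cite{CT}. The doubling argument in Lemma \ref{barrier} is the critical length argument of \cite{BFH}. Proposition \ref{stability} is close in spirit to \cite[Proposition 6.2]{Br1}, and Theorem \ref{length} to Brinkmann's coarse convexity theorem \cite{Br2}. None of these results is assumed here.

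Sections \ref{s:corr} and \ref{s:past} deal with corridors and apply to every automorphism. Positivity enters in Section \ref{s:turns}, where turns are introduced. Section \ref{s:stable} shows how to cut a word into stable pieces, and Section \ref{s:length} bounds their length. The estimates are combined in Section \ref{s:proof}, which is followed by a list of constants.

\section{Corridors and Bounded Cancellation}\label{s:corr}

\subsection{Area}
Let $W$ be a word that is trivial in a finitely presented group. Its \emph{area} is the least number of conjugates of defining relators and their inverses whose product is freely equal to $W$. The group satisfies a \emph{quadratic isoperimetric inequality} if $\Area(W)\le K|W|^2$ for some $K$ and all such $W$.

We quote two standard facts. First, this property is independent of the finite presentation, and a group has it if a subgroup of finite index does \cite{Al}. Secondly, if two points move at constant speeds along geodesics in a tree, then their distance is a convex function of time \cite[II.2.2]{BrH}.

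We may assume that $F\ne1$. Fix a basis $\A$ of $F$ and use the presentation
\[
F\rtimes_\phi\mathbb Z=\langle \A,t\mid t^{-1}at=\phi(a)\ \ (a\in\A)\rangle .
\]
Constants implied by $O(\,\cdot\,)$ depend only on $\phi$ and $\A$.

\subsection{Words and cancellation}
A \emph{letter} is an element of $\A^{\pm1}$. We identify elements of $F$ with reduced words, so $uv$ and $\phi(w)$ are understood to be reduced. A product without cancellation is a \emph{concatenation}, written $u\cdot v$. Subwords are particular occurrences. We also regard $w$ as the geodesic $[1,w]$ in the Cayley tree of $F$, whose metric is $d$.

When a product of reduced words is freely reduced, what is left of each factor is a subword, possibly empty, called its \emph{remnant}. Remnants keep their positions in the tree. If no remnant is empty, then only neighbouring factors have cancelled, and the order of reduction is immaterial.

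Let $M=\max_{a\in\A}|\phi^{\pm1}(a)|$ and $B=M^2$. The next lemma is classical \cite{Co}.

\begin{lemma}[Bounded Cancellation]\label{bcl}
Let $\psi=\phi^{\pm1}$ and $p,q\in F$.
\begin{enumerate}
\item If $x$ is a vertex of $[p,q]$, then $\psi(x)$ is within $B$ of $[\psi(p),\psi(q)]$.
\item For any concatenation $u\cdot v$, at most $B$ letters of $\psi(u)$ cancel against $\psi(v)$.
\item Let $[x,y]$ be an oriented subsegment of $[p,q]$. Apart from its first $B$ and last $B$ edges, $[\psi(x),\psi(y)]$ is an oriented subsegment of $[\psi(p),\psi(q)]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Applying $\psi^{-1}$ to the vertices of $[\psi(p),\psi(q)]$ gives a sequence from $p$ to $q$ with steps of length at most $M$. As we are in a tree, some term is within $M$ of $x$. This proves (1), of which (2) is a restatement. For (3), apply (2) at $y$ and then at $x$.
\end{proof}

\subsection{Corridors}
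Fix a word $W$ of length $n$ that is trivial in $F\rtimes_\phi\mathbb Z$, and write it around the boundary of a disc. A \emph{pairing} is a family of disjoint chords matching the occurrences of $t$ with those of $t^{-1}$. Pairings exist because $t$ has exponent sum zero in $W$. We call the chords \emph{corridors}.

A corridor $S$ divides the cyclic word $W$ as $t^{-1}X_S\,t\,Y_S$. Since $t$ has exponent sum zero in $X_S$, this word represents an element $u_S\in F$, and $Y_S$ represents $\phi(u_S)^{-1}$. We have
\begin{equation}\label{area}
\Area(W)\le\sum_S|u_S| .
\end{equation}
Indeed, choose $S$ so that $X_S$ or $Y_S$ does not involve $t$. Then $|u_S|$ relations convert $t^{-1}X_St$ to $\phi(u_S)$, or $tY_St^{-1}$ to $u_S^{-1}$. This removes $S$ without changing the other $u_{S'}$. When no corridors remain, the word is freely trivial.

\emph{From now on the pairing is chosen to minimise $\sum_S|u_S|$.}

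\subsection{Bands}
The corridors cut the disc into regions. Each region divides the cyclic word $W$ into subwords, its \emph{sides}. There are three kinds: single letters, \emph{tops} $t^{-1}X_St$, and \emph{bottoms} $tY_St^{-1}$. Label each side by the reduced word it represents, which is $\phi(u_S)$ for a top and $u_S^{-1}$ for a bottom. Every corridor has one top and one bottom, so the regions have $n$ sides altogether.

The product of the labels around a region is trivial in $F$. Fix a free reduction of it. This matches the letters in non-crossing pairs, and no pair lies within one label. Hence the letters of one label that are matched with a given other label form a subword. If this subword is non-empty, we say that the two sides are joined by a \emph{band}, whose \emph{width} is the length of the subword.

\begin{lemma}\label{bands}
There are at most $2n$ bands. A band that does not join a top to a bottom has width at most $2BM$.
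\end{lemma}

\begin{proof}
The sides and bands of a region are the vertices and edges of a simple outerplanar graph. Such a graph has at most twice as many edges as vertices, which gives the first assertion.

A band meeting a single letter has width $1$. Suppose then that a band joins two bottoms or two tops. There is one other way to match the four ends of the two corridors, $t$ with $t^{-1}$, and it gives a pairing because the new chords can be drawn inside the region.

Read the labels around the region as a closed path in the Cayley tree. Write the two sides as $[p_1,q_1]$ and $[p_2,q_2]$ if they are bottoms, and as $[\phi(p_1),\phi(q_1)]$ and $[\phi(p_2),\phi(q_2)]$ if they are tops. In both cases, comparison with the new pairing gives
\[
d(p_1,q_1)+d(p_2,q_2)\le d(q_1,p_2)+d(q_2,p_1).
\]
By the triangle inequality, $[p_1,q_1]$ and $[p_2,q_2]$ therefore cannot cross an edge in opposite directions. This excludes a band between two bottoms. If a band between two tops carried a word $z$ with $|z|>2BM$, then $|\phi^{-1}(z)|>2B$, and Lemma \ref{bcl}(3) would provide such an edge.
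\end{proof}

\section{Past, Future and Balance}\label{s:past}

Besides \eqref{area}, we need only two facts about corridors.

\subsection{Past and future length}

\begin{definition}
Consider words over $\A^{\pm1}\cup\{t^{\pm1}\}$ in which $t$ has exponent sum zero. Such a word is a \emph{past word} if the exponent sum of $t$ in every prefix is at most $0$, and a \emph{future word} if it is always at least $0$. For $g\in F$, let $\past g$ and $\fut g$ be the least lengths of a past word and of a future word representing $g$.
\end{definition}

Both functions are subadditive, invariant under inversion and bounded by $|g|$. Moreover $\past{\phi(g)}\le\past g+2$ and $\fut{\phi^{-1}(g)}\le\fut g+2$. A non-empty past word is a letter, or a product of two shorter past words, or $t^{-1}Pt$ with $P$ a past word. The same holds for future words, with $tPt^{-1}$ as the third form.

\begin{proposition}\label{cheap}
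Every subword $z$ of every $u_S$ satisfies $\past z+\fut z\le 2BMn$.
\end{proposition}

\begin{proof}
Put $C=2BM$. We show by induction on $|X_S|$ that
\begin{enumerate}
\item[(a)] $\past z\le C|X_S|$ for all subwords $z$ of $u_S$;
\item[(b)] $\past z\le C(|X_S|+2)$ for all subwords $z$ of $\phi(u_S)$.
\end{enumerate}
For (a), take the region having the bottom of $S$ as a side. Its other sides partition $X_S$, and the bands cut $z$ into pieces, at most one for each of these sides. A piece facing a top $t^{-1}X_{S'}t$ has past length at most $C(|X_{S'}|+2)$, by (b) for $S'$. Any other piece has length at most $C$, by Lemma \ref{bands}. Summing gives (a).

For (b), Lemma \ref{bcl}(3) gives $\phi^{-1}(z)=pz'q$, where $z'$ is a possibly empty subword of $u_S$ and $|p|,|q|\le B$. So $\past z\le\past{z'}+2B+2\le C(|X_S|+2)$.

Exchanging tops with bottoms and $\phi$ with $\phi^{-1}$, the same induction gives $\fut z\le C(|Y_S|+2)$ for subwords $z$ of $u_S$. Finally, $|X_S|+|Y_S|+2=n$.
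\end{proof}

\subsection{The Balance Lemma}
Call $f:F\to\mathbb R$ \emph{almost additive} if $f(w^{-1})=f(w)$ for all $w$, and $|f(u\cdot v)-f(u)-f(v)|$ is bounded over all concatenations.

\begin{lemma}[Balance Lemma]\label{balance}
If $f$ is almost additive and $k\ge1$, there is a constant $K$, independent of $W$, such that
\[
\sum_S\big(f(u_S)-f(\phi^k(u_S))\big)\le Kn .
\]
\end{lemma}

\begin{proof}
Let $\Sigma$ be the sum of the values of $f$ on the words carried by the bands that join a top to a bottom. By Lemma \ref{bands}, each of $\sum_Sf(u_S)$ and $\sum_Sf(\phi(u_S))$ differs from $\Sigma$ by at most a constant times $n$. This settles the case $k=1$. By Lemma \ref{bcl}(2), $f\circ\phi$ is again almost additive. Now add the inequalities for $f,\ f\circ\phi,\ \dots,\ f\circ\phi^{k-1}$.
\end{proof}

\section{Conditioning and Turns}\label{s:turns}

\emph{For the rest of the paper $\phi$ is positive with respect to $\A$.} A word is \emph{one-signed} if its letters all lie in $\A$ or all lie in $\A^{-1}$. No cancellation occurs when $\phi$ is applied to such a word, and the sign is preserved.

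\subsection{Conditioning the automorphism}
The mapping torus of a positive power of $\phi$ has finite index in that of $\phi$, so we may pass to such a power.

\begin{lemma}\label{condition}
After replacing $\phi$ by a positive power, the following hold.
\begin{enumerate}
\item Each letter $x$ is either \emph{constant}, meaning that $\phi(x)=x$, or \emph{growing}, meaning that $|\phi^k(x)|\to\infty$.
\item If $x$ is growing, then the first growing letter of $\phi^k(x)$ is the same for all $k\ge1$, and so is the last.
\item If $x$ is growing, then either $\phi(x)$ contains at least two growing letters, or $x$ is \emph{linear}, meaning that every $\phi^k(x)$ contains exactly one.
\end{enumerate}
\end{lemma}

\begin{proof}
Each property passes to further powers, so we can arrange them in turn. The lengths $|\phi^k(x)|$ are non-decreasing. If they are bounded, then $x$ has a finite orbit and is fixed by a power of $\phi$. This gives (1). The map taking a growing letter to the first growing letter of its image is a self-map of a finite set, so it has an idempotent power. This gives (2) for first letters, and inversion gives it for last letters. For (3), note that the number of growing letters in $\phi^k(x)$ is non-decreasing.
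\end{proof}

We fix such a $\phi$. The constants $M$ and $B$ now refer to it.

\subsection{Turns}
A word is \emph{constant} if all its letters are constant.

\begin{definition}
A \emph{turn} is a reduced word $\tau=xcy$, where $x$ and $y$ are growing letters and $c$ is a possibly empty constant word. Write
\[
\phi(x)=\cdots x'r,\qquad \phi(y)=l\,y'\cdots,
\]
with $x',y'$ growing letters and $r,l$ constant words. The turn is \emph{illegal} if $rcl=1$ and $y'=x'^{-1}$. Otherwise it is \emph{legal}, and the turn $x'(rcl)y'$ is its \emph{successor}.
\end{definition}

The turns \emph{of} a word are those of its subwords that are turns. No two of them share an interior vertex.

\begin{lemma}\label{turns}\leavevmode
\begin{enumerate}
\item An illegal turn has length at most $2M$, and its end letters have opposite signs.
\item The successor of a legal turn $\tau$ is legal. Thus $\tau$ has iterated successors $\tau_0=\tau,\tau_1,\tau_2,\dots$
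\item The function $k\mapsto|\tau_k|$ is convex for $k\ge1$, and $|\tau_1|\le|\tau|+2M$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $|r|,|l|<M$, and $x',y'$ have the signs of $x,y$. This gives (1) and the bound on $|\tau_1|$.

Let $\tau_1=x'c_1y'$. By Lemma \ref{condition}(2), $\phi(x')=\cdots x'r_1$ and $\phi(y')=l_1y'\cdots$ with $r_1,l_1$ constant. If $\tau_1$ were illegal, then $y'=x'^{-1}$, so $l_1=r_1^{-1}$, and $r_1c_1l_1=1$ would force $c_1=1$. Then $\tau$ would be illegal. This proves (2).

It follows that $|\tau_{k+1}|-2=|r_1^kc_1l_1^k|=d(r_1^{-k},c_1l_1^k)$ for $k\ge0$. As $r_1$ and $l_1$ are one-signed, the points $r_1^{-k}$ and $c_1l_1^k$ move along geodesics at constant speeds. Their distance is therefore convex in $k$.
\end{proof}

A legal turn $\tau$ is \emph{shrinking} if $|\tau_k|<|\tau|$ for some $k$. One-signed turns are legal and not shrinking. By Lemma \ref{turns}(3), for any legal turn $\tau$ and any $i\ge0$,
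\begin{equation}\label{convex}
\tau_i\text{ shrinking}\quad\Longrightarrow\quad|\tau_i|\le|\tau|+2M .
\end{equation}

A word $L$ is \emph{legal} if all its turns are. In that case only constant letters cancel when $\phi$ is applied to $L$. Each turn of $\phi(L)$ either lies in the image of a single letter or is the successor of a turn of $L$, so $\phi(L)$ is legal. By induction, no growing letter is cancelled in forming $\phi^k(L)$. For a turn $\tau=xcy$ of $L$, we identify $\tau_k$ with the turn of $\phi^k(L)$ that runs from the last growing letter of $\phi^k(x)$ to the first growing letter of $\phi^k(y)$.

\subsection{Counting illegal turns and sign changes}
Let $\iota(w)$ be the number of illegal turns of $w$.

\begin{lemma}\label{product}
Let $w$ be the product of legal words $A_0,\dots,A_m$. Then $\iota(w)\le m$, with equality if and only if
\begin{enumerate}
\item[(a)] $\iota(A_{j-1}A_j)=1$ for $1\le j\le m$, and
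\item[(b)] for $0<j<m$, some growing letter of $A_j$ is cancelled neither in $A_{j-1}A_j$ nor in $A_jA_{j+1}$.
\end{enumerate}
In the case of equality, each junction between consecutive remnants is interior to an illegal turn, and every legal turn of $w$ lies in one remnant.
\end{lemma}

\begin{proof}
An illegal turn cannot lie in one remnant, so it has one of the $m$ junctions as an interior vertex. Hence $\iota(w)\le m$. Suppose that $\iota(w)=m\ge1$. Then the junctions are interior to distinct illegal turns, which gives the last assertion and shows that every remnant contains a growing letter. So only neighbouring factors have cancelled, and (a) and (b) follow. Conversely, if (a) and (b) hold, the cancellations at the two ends of each $A_j$ are separated by a growing letter. The $m$ illegal turns in (a) then all appear in $w$.
\end{proof}

A \emph{sign change} of $w$ is a vertex between letters of opposite signs. Let $s(w)$ be the number of these. They divide $w$ into one-signed \emph{syllables}. Every illegal turn contains a sign change, and we call the first one a \emph{cut point}. The cut points give the \emph{legal decomposition}
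\[
w=L_0\cdot L_1\cdots L_m,\qquad m=\iota(w),
\]
in which every $L_j$ is legal. Applying $\phi$ to the syllables and to the $L_j$, we see that
\[
s(\phi(w))\le s(w),\qquad \iota(\phi(w))\le\iota(w)\le s(w).
\]
Put $\sigma=s+\iota$. This function is invariant under inversion, and
\[
0\le\sigma(u\cdot v)-\sigma(u)-\sigma(v)\le2,
\]
with equality on the right when $u$ and $v$ meet at a cut point. In particular $\sigma$ is almost additive, and $\sigma(gh)\le\sigma(g)+\sigma(h)+2$ for all $g,h\in F$.

\begin{example}
Let $\phi$ be $a\mapsto a$, $b\mapsto ba$, $e\mapsto eb$, and let $k\ge1$. The turn $ba^{-k}b$ is legal and shrinking. The word $\phi^{-k}(e)=e\,ab^{-1}a^2b^{-1}\cdots a^kb^{-1}$ has one illegal turn, which disappears only after $k$ steps. So $\iota$ can stay constant for a long time and then drop. Sign changes, however, are lost at every step, and this is why we count them as well.
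\end{example}

\section{Stable Words}\label{s:stable}

\subsection{The Barrier Lemma}
For as long as an illegal turn between two syllables lasts, it draws on only a bounded part of each.

\begin{lemma}[Barrier Lemma]\label{barrier}
There is a constant $R$ with the following property. Let $U\cdot V$ be a concatenation of one-signed words. Let $U'$ be the suffix of $U$ of length $\min(R,|U|)$, and $V'$ the prefix of $V$ of length $\min(R,|V|)$. If $N\ge0$ and $\iota(\phi^N(UV))=1$, then $\iota(\phi^N(U'V'))=1$.
\end{lemma}

\begin{proof}
Call a growing letter $x$ \emph{fertile} if no $\phi^k(x)$ with $k\ge0$ contains a linear letter. By Lemma \ref{condition}(3), the image of a fertile letter contains at least two fertile letters. If $x$ is growing but not fertile, then the length of the longest constant subword of $\phi^k(x)$ tends to infinity.

A \emph{barrier} is a one-signed word that contains either at least $B$ occurrences of fertile letters or a constant subword of length $B+2M$. Choose $k_0$ so that $\phi^{k_0}(x)$ is a barrier for every growing letter $x$. Then $\phi^{k_0}(Z)$ is a barrier for every one-signed $Z$ of length $B+2M$. Put $R=k_0B+B+2M$.

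For $k\le N$, write $\phi^k(UV)=U_k\cdot V_k$, where $U_k$ and $V_k$ are the remnants of $\phi^k(U)$ and $\phi^k(V)$. Their junction is interior to an illegal turn, so
\begin{equation}\label{early}
V_k\text{ has a growing letter among its first $2M$ letters.}
\end{equation}
Let $V'_k$ be the prefix of $V_k$ that comes from $\phi^k(V')$, and define $U'_k$ similarly. It suffices to show that $V'_N$ contains a growing letter. By symmetry $U'_N$ then does too, and the illegal turn lies in $U'_N\cdot V'_N=\phi^N(U'V')$.

This is clear if $V'=V$, so suppose that $|V'|=R$. Let $Z$ consist of the last $B+2M$ letters of $V'$. By bounded cancellation, $V'_{k+1}$ is obtained from $\phi(V'_k)$ by deleting at most $B$ initial letters. So for $k\le\min(k_0,N)$, the word $V'_k$ consists of at least $(k_0-k)B$ letters followed by $\phi^k(Z)$. If $N\le k_0$ we are done, by \eqref{early}.

Otherwise $V'_{k_0}$ is a barrier. We claim that if $k<N$ and $V'_k$ is a barrier, then so is $V'_{k+1}$. If $V'_k$ has $B$ fertile letters, then $V'_{k+1}$ has at least $2B-B$. If $V'_k$ has a constant subword of length $B+2M$, then the deletion cannot reach it, since $V_{k+1}$ would then begin with $2M$ constant letters, contrary to \eqref{early}. Thus $V'_N$ is a barrier. It either contains a fertile letter or has length at least $2M$, and in both cases it contains a growing letter.
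\end{proof}

\subsection{Recognising stability}
For each $z\in F$ the sequence $\iota(\phi^k(z))$ is non-increasing, and hence eventually constant. So we may fix $T\ge1$ such that
\begin{equation}\label{defT}
\iota(\phi^k(z))\ge\iota(\phi^{T-1}(z))\qquad\text{whenever }|z|\le4R\text{ and }k\ge0 .
\end{equation}
Define $\delta(w)=\sigma(w)-\sigma(\phi^T(w))$. This is a non-negative integer.

\begin{definition}
A word $w$ with legal decomposition $L_0\cdots L_m$ is \emph{stable} if the following hold.
\begin{enumerate}
\item[(S1)] $\iota(\phi^k(w))=m$ for all $k\ge0$.
\item[(S2)] Every turn $\tau$ of $w$ is either contained in the $R$-neighbourhood of a cut point or \emph{persistent}. The latter means that $\tau$ lies in some $L_j$ and that, for all $k$, the turn $\tau_k$ lies in the remnant of $\phi^k(L_j)$ in $\phi^k(w)$.
\end{enumerate}
\end{definition}

Legal words are stable.

\begin{proposition}\label{stability}
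If $\delta(w)=0$, then $w$ is stable.
\end{proposition}

\begin{proof}
Let $w=L_0\cdots L_m$ be the legal decomposition; we may assume that $m\ge1$. Let $U_j$ and $V_j$ be the syllables that meet at the $j$th cut point, so that $U_j$ is a suffix of $L_{j-1}$ and $V_j$ is a prefix of $L_j$. Shorten them to $U'_j$ and $V'_j$ as in Lemma \ref{barrier}. By hypothesis, both $s$ and $\iota$ are constant on $w,\phi(w),\dots,\phi^T(w)$. Put $N=T-1$.

\smallskip
\emph{Step 1: a single cut point.}
Since $s(\phi^N(w))=s(w)$, the image of every syllable of $w$ has a non-empty remnant in $\phi^N(w)$, and these remnants are the syllables of $\phi^N(w)$. By Lemma \ref{product}, the vertex where the remnants of $\phi^N(U_j)$ and $\phi^N(V_j)$ meet is interior to an illegal turn $xcy$. No syllable lies inside $c$, because $c$ cancels entirely at the next application of $\phi$, and the loss of a syllable would decrease $s$. So the turn lies within these two remnants, and $\iota(\phi^N(U_jV_j))=1$. Lemma \ref{barrier} and \eqref{defT} now give
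\begin{equation}\label{forever}
\iota(\phi^k(U'_jV'_j))=1\qquad\text{for all }k\ge0 .
\end{equation}

As $L_j$ is legal, $\phi^k(L_j)$ agrees with $\phi^k(V'_j)$ up to and including the last growing letter of the latter. The symmetric statement holds for $L_{j-1}$ and $U'_j$. By \eqref{forever}, the cancellation in $\phi^k(U'_j)\phi^k(V'_j)$, and the illegal turn that it leaves, are confined to these common parts. So for all $k$:
\begin{enumerate}
\item[$(*)$] This cancellation is unchanged if $U'_j$ is replaced by $L_{j-1}$, or $V'_j$ by $L_j$, or both. It leaves an illegal turn, and it spares the first growing letter of $\phi^k(U'_j)$ and the last growing letter of $\phi^k(V'_j)$.
\end{enumerate}

\smallskip
\emph{Step 2: proof of \textup{(S1)}.}
We apply Lemma \ref{product} with $A_j=\phi^k(L_j)$. Condition (a) holds by $(*)$. Fix $j$ with $0<j<m$. If $|L_j|\ge2R$, then $V'_j$ and $U'_{j+1}$ do not overlap, and (b) also follows from $(*)$.

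Otherwise $z=U'_j\cdot L_j\cdot V'_{j+1}$ has length at most $4R$. By $(*)$ and Lemma \ref{product}, condition (b) holds for this $j$ at time $k$ if and only if $\iota(\phi^k(z))=2$. It holds at time $N$, because $\iota(\phi^N(w))=m$. By \eqref{defT} it holds at all times.

\smallskip
\emph{Step 3: proof of \textup{(S2)}.}
Let $\tau=xcy$ be a turn of $w$ that lies in none of the subwords $U'_jV'_j$. By \eqref{forever} with $k=0$ it is legal, so it lies in some $L_j$. If $j>0$, then $y$ is not in $V'_j$, so $x$ is the last growing letter of $V'_j$ or lies to the right of it. By $(*)$, the cancellation at the left end of $\phi^k(L_j)$ does not reach $\tau_k$. The same argument applies at the right end, so $\tau$ is persistent.
\end{proof}

\begin{corollary}\label{cut}
Every $w\in F$ is a concatenation of at most $2\delta(w)+1$ stable words.
\end{corollary}

\begin{proof}
If $w=u\cdot v$ is divided at a cut point, then $\sigma(w)=\sigma(u)+\sigma(v)+2$, whereas $\sigma(\phi^T(w))\le\sigma(\phi^T(u))+\sigma(\phi^T(v))+2$. Hence $\delta(w)\ge\delta(u)+\delta(v)$.

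We induct on $\delta(w)$, starting from Proposition \ref{stability}. If $\delta(w)>0$, let $j$ be least with $\delta(L_0\cdots L_j)>0$. Then $L_0\cdots L_{j-1}$ is stable by the proposition, and $L_j$ is stable because it is legal. The rest of $w$, which may be empty, is a word $v$ with $\delta(v)<\delta(w)$.
\end{proof}

\section{The Length of a Stable Word}\label{s:length}

\begin{theorem}\label{length}
If $w$ is stable, then $|w|=O(\past w+\fut w)$.
\end{theorem}

The two terms account, respectively, for the turns that shrink and for those that do not.

\subsection{Shrinking turns}
Let $P$ be a past word representing $g$. Let $a_1,\dots,a_q$ be its letters other than $t^{\pm1}$, and let $-h_i\le0$ be the exponent sum of $t$ in the prefix preceding $a_i$. Then
\begin{equation}\label{factors}
g=\phi^{h_1}(a_1)\cdots\phi^{h_q}(a_q).
\end{equation}
Let $\ell(g)$ be the greatest length of a constant subword of $g$.

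\begin{lemma}\label{easy}
For all $g\in F$ we have $\sigma(g)\le2\past g$ and $\ell(g)\le B\past g$.
\end{lemma}

\begin{proof}
The factors in \eqref{factors} are one-signed, so $\iota(g)\le s(g)\le\past g$. Next, $\ell(gh)\le\ell(g)+\ell(h)$. Also $\ell(\phi(g))\le\ell(g)+2B$, by Lemma \ref{bcl}(3) applied to $\phi^{-1}$ and a constant subword of $\phi(g)$. The second inequality follows by induction on the length of a past word.
\end{proof}

\begin{lemma}\label{oneturn}
For all $v\in F$ and $h\ge0$, every shrinking turn of $\phi^h(v)$ has length $O(\past v)$. The bound is independent of $h$.
\end{lemma}

\begin{proof}
We may assume that $v\ne1$. The non-negative integers $\sigma(\phi^{jT}(v))$ do not increase with $j$, so $\delta(\phi^k(v))=0$ for some $k\le T\sigma(v)\le2T\past v$. For $i\le k$, Lemma \ref{easy} shows that every turn of $\phi^i(v)$ has length at most $B(\past v+2k)+2$, which is $O(\past v)$.

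For $i>k$ we have $\iota(\phi^i(v))=\iota(\phi^{i-1}(v))$, by Proposition \ref{stability}. Apply Lemma \ref{product} to the image of the legal decomposition of $\phi^{i-1}(v)$. It shows that each legal turn of $\phi^i(v)$ either lies in the image of a letter, and so has length at most $M$, or is the successor of a legal turn of $\phi^{i-1}(v)$.

Thus every legal turn of $\phi^h(v)$ has the form $\tau_j$ with $j\ge0$ and $|\tau|=O(\past v)$. Now use \eqref{convex}.
\end{proof}

\begin{lemma}\label{pastsum}
For all $w\in F$, the shrinking turns of $w$ have total length $O(\past w)$.
\end{lemma}

\begin{proof}
Take a shortest past word $P$ for $w$, and fix a free reduction of the product \eqref{factors}. Let $n_i$ be the position of $a_i$ in $P$. Suppose that the first and last letters of a shrinking turn $\tau$ come from the $i$th and $j$th factors. Then $i<j$, because $\tau$ is not one-signed. All cancellation between these two letters takes place among the factors numbered $i$ to $j$, so $\tau$ is also a turn of
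\[
g=\phi^{h_i}(a_i)\cdots\phi^{h_j}(a_j).
\]

Let $P'$ be the subword of $P$ from $a_i$ to $a_j$ inclusive. Let $-h\le0$ be the greatest exponent sum of $t$ in a prefix of $P$ that ends in $P'$. Then $t^{h-h_i}P'\,t^{h_j-h}$ is a past word of length at most $2|P'|\le4(n_j-n_i)$, and it represents $v=\phi^{-h}(g)$. By Lemma \ref{oneturn}, $|\tau|=O(n_j-n_i)$.

The intervals $[n_i,n_j]$ belonging to different turns have disjoint interiors, so their lengths add up to at most $|P|$.
\end{proof}

\subsection{Turns that do not shrink}

\begin{lemma}\label{future}
If $w$ is stable, then its persistent turns that are not shrinking have total length $O(\fut w)$.
\end{lemma}

\begin{proof}
For each such turn $\tau$ and each $k\ge0$, the turn $\tau_k$ is a segment of the geodesic $[1,\phi^k(w)]$, and $|\tau_k|\ge|\tau|$. Say that the first $|\tau|-1$ edges of $\tau_k$ are \emph{marked at time $k$}. Different turns mark different edges. For $p,q\in F$, let $\mu_k(p,q)$ be the number of edges of $[p,q]$ that are marked at time $k$. Then $\mu_k\le d$, and $\mu_k$ satisfies the triangle inequality. With $D=B+3M+1$, we claim that
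\begin{equation}\label{flow}
\mu_k(p,q)\le\mu_{k+1}(\phi(p),\phi(q))+2D .
\end{equation}

The map $\phi$ carries the constant part of $\tau_k$ isometrically to a segment whose ends are within $M$ of the corresponding ends of the constant part of $\tau_{k+1}$. In a tree, points at equal distances along two such segments are at most $3M$ apart. So $\phi$ takes the terminal vertex of the $i$th marked edge $e$ of $\tau_k$ to within $3M$ of the terminal vertex of the $i$th marked edge $e'$ of $\tau_{k+1}$.

If $e$ lies in $[p,q]$, then by Lemma \ref{bcl}(1) the edge $e'$ has a vertex within $D-1$ of $[\phi(p),\phi(q)]$. The edges $e'$ are distinct and lie on one geodesic. At most $2D$ edges of a geodesic come this close to a given segment without lying in it. This proves \eqref{flow}.

We now show by induction on $|P|$ that if a future word $P$ represents $g$, then $\mu_k(p,pg)\le D|P|$ for all $k$ and $p$. This is clear when $|P|\le1$, and the triangle inequality deals with products. If $P=tP't^{-1}$ with $P'$ a future word, then $P'$ represents $\phi(g)$ and we apply \eqref{flow}. Therefore
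\[
\sum_\tau|\tau|\le2\sum_\tau(|\tau|-1)=2\mu_0(1,w)\le2D\fut w .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{length}]
Assume that $w\ne1$. At most $2\ell(w)+1$ letters of $w$ lie in no turn, and at most $2R\,\iota(w)$ lie in the $R$-neighbourhood of a cut point. Both numbers are $O(\past w)$, by Lemma \ref{easy}. By (S2), every other letter lies in a persistent turn. These turns are covered by Lemmas \ref{pastsum} and \ref{future}.
\end{proof}

\section{The Proof of the Main Theorem}\label{s:proof}

Condition $\phi$ as in Lemma \ref{condition}. Let $W$ be a word of length $n$ that is trivial in $F\rtimes_\phi\mathbb Z$, and choose a minimal pairing. It has at most $n/2$ corridors. The Balance Lemma, with $f=\sigma$ and $k=T$, gives $\sum_S\delta(u_S)=O(n)$. By Corollary \ref{cut}, the words $u_S$ can be cut into a total of at most
\[
\sum_S\big(2\delta(u_S)+1\big)=O(n)
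\]
stable subwords. Each has length $O(n)$, by Theorem \ref{length} and Proposition \ref{cheap}. So \eqref{area} gives
\[
\Area(W)\le\sum_S|u_S|=O(n^2),
\]
as required. \qed

\section{Glossary of Constants}

\noindent $M$: the greatest length of the image of a letter under $\phi^{\pm1}$.

\noindent $B=M^2$: the bound on cancellation (Lemma \ref{bcl}).

\noindent $R$: the length of the part of a syllable on which an illegal turn can draw (Lemma \ref{barrier}).

\noindent $T$: the number of steps used to test for stability, fixed in \eqref{defT}.

\end{document}
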